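\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{Curved spacetime effective field theory at two loops --\\
heavy-light matching with the heat kernel method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the heat kernel construction of the curved spacetime effective field theory (cEFT)
to two loops, for the Standard Model coupled to a heavy $Z_2$-odd scalar singlet. Mixed
heavy-light loops are included. We derive a closed formula for the renormalized bosonic
Lagrangian, valid for an arbitrary metric and to all orders in the inverse heavy mass $M$.
We then give all Higgs operators of dimension six, including those with fermions, and the
dimension eight potential up to second order in curvature. The heavy scalar turns out to
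generate the derivative coupling $G^{\mu\nu}D_\mu H^\dagger D_\nu H$, which is absent at one
loop. Its coefficient is $-\kappa^2/[54(4\pi)^4M^2]$, where $\kappa$ is the portal coupling.
The results reproduce the known flat spacetime two-loop matching for the $S$ and $T$
parameters and agree with an exact calculation on the four-sphere.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Particles too heavy to be produced still leave traces in the interactions of the light ones.
The effective field theory (EFT) collects these traces in the coefficients of local
operators. How much can be learned from them depends on the order to which they are known,
since an operator that is missing at one order may appear at the next.

In flat spacetime the one-loop matching is well understood. It is available in a universal
form \cite{HLM}, with heavy-light loops \cite{EQYZ} and at dimension eight \cite{BCRR}, and
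it has been carried out in full for the scalar singlet \cite{JCLS,HRSVW}. At two loops there
is a general functional formalism \cite{FPT} and a heat kernel calculation restricted to heavy
lines \cite{ADD}. For the $Z_2$-odd singlet, the two-loop coefficients that enter the oblique
parameters $S$ and $T$ were obtained recently in \cite{HMS}.

The curved spacetime effective field theory (cEFT) of the same model was constructed by
Nakonieczny \cite{Nak} from the one-loop determinant of the heavy field, and applied to vacuum
decay in \cite{LNN}. Later work supplied an operator basis with gravity \cite{RSW}, the
universal one-loop action with gravity \cite{LQ}, one-loop couplings of scalars to quadratic
curvature \cite{EMN} and a study of mixed one-loop graphs \cite{RS}. Two-loop heat kernel
calculations on a general metric go back to \cite{Luscher,JO}. Closest to our work is that of
Carneiro and von Gersdorff \cite{CvG}, who reduced multi-loop graphs in normal coordinates to
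proper time integrals and recovered the two-loop running of the $R\phi^2$ coupling. To our
knowledge, the curvature dependent Higgs operators of dimension six and higher have so far
been matched only at one loop.

In this article we match them at two loops. We combine the normal coordinate representation
of \cite{Luscher,CvG} with the large mass expansion \cite{Smirnov}, and carry out the proper
time integrals and the subtractions for all operator dimensions at once. The outcome is
formula \eqref{master}, in which the Hadamard-DeWitt (HDW) coefficients are the only remaining
input. One of its consequences changes a conclusion of \cite{Nak}. It was argued there that a
coupling of the Higgs kinetic term to the Einstein tensor would have to come from heavy fields
other than scalars. We find that the singlet generates it.

The article is organized as follows. Section \ref{sec:general} contains the derivation of the
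general formula. In section \ref{sec:results} we evaluate it, test it and discuss the gravity
induced operators. Section \ref{sec:summary} is a summary, and appendix \ref{app} lists the
heat kernel data.

\section{Two-loop matching in curved spacetime -- general formulas}
\label{sec:general}

We treat the metric as a classical background and calculate in Euclidean signature, with $R>0$
on a sphere. Final Lagrangians are quoted for the signature $(-,+,+,+)$, for which
$\mathcal L=-\mathcal L_E$. The matter part of the ultraviolet (UV) theory is
\begin{align}
\mathcal L_E={}&\tfrac14F^A_{\mu\nu}F^{A\mu\nu}+\bar\psi(\gamma^\mu D_\mu+\mathcal Y)\psi
+|D_\mu H|^2+(m^2+\xi_HR)h+\lambda h^2\nonumber\\
&+\tfrac12(\nabla X)^2+\tfrac12\left(M^2+\xi_XR+\kappa h\right)X^2+\frac{\lambda_X}{4!}X^4,
\qquad h\equiv|H|^2 .
\end{align}
Our $M$, $\kappa$ and $\xi_X$ correspond to $m_X$, $\lambda_{HX}$ and $2\xi_X$ of \cite{Nak}.
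We write $H$ as a real four-component field $\varphi$, with $h=\varphi^2/2$ and
$D_\mu\varphi=(\nabla_\mu+A^A_\mu t^A)\varphi$. The matrices $t^A$ are real, antisymmetric and
include the gauge couplings. The Yukawa matrix $\mathcal Y$ is linear in $\varphi$ and includes
the chiral projectors. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ in both theories
and abbreviate
\begin{gather}
L=\ln\frac{M^2}{\mu^2},\qquad N=e^{(\gamma_E-L)\epsilon},\qquad
\zeta_X=\xi_X-\tfrac16,\qquad\zeta_H=\xi_H-\tfrac16,\nonumber\\
u=\kappa h+\zeta_XR,\qquad
E=\tfrac1{180}\left(\mathcal K-R_{\mu\nu}R^{\mu\nu}+\Box R\right),\qquad
\mathcal K=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
\end{gather}
The symbol $\simeq$ means equality up to total derivatives.

\subsection{Propagators and graphs}

The cEFT is defined by requiring that its background field effective action equal the large
$M$ expansion of that of the UV theory. The $Z_2$ symmetry sets the background of $X$ to zero.
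Until subsection \ref{sec:fermions} we also set the fermion background to zero. Fermions and
ghosts then enter graphs with heavy lines only from three loops on.

Let $\eta$ and $\alpha^A_\mu$ be the fluctuations of $\varphi$ and $A^A_\mu$. In both theories
we add the gauge fixing term $\frac12(D^\mu\alpha^A_\mu+\eta\cdot t^A\varphi)^2$. The
fluctuation operators of $X$ and of the pair $(\eta,\alpha)$ become
\begin{equation}
-\Box+\tfrac16R+M^2+u,\qquad\qquad -D^2+\tfrac16R+V,
\end{equation}
where the symmetric matrix $V$ has the blocks
\begin{align}
V_{ab}&=(m^2+\zeta_HR+2\lambda h)\delta_{ab}+2\lambda\varphi_a\varphi_b
+(t^A\varphi)_a(t^A\varphi)_b,\qquad V_{a,A\mu}=-2(t^AD_\mu\varphi)_a,\nonumber\\
V_{A\mu,B\nu}&=\delta^{AB}\left(R_{\mu\nu}-\tfrac16Rg_{\mu\nu}\right)
-2(F^{\rm adj}_{\mu\nu})^{AB}+g_{\mu\nu}\,t^A\varphi\cdot t^B\varphi .
\label{V}
\end{align}
Whenever $\varphi$ multiplies such a matrix it stands for the vector $(\varphi,0)$. We call the
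heavy and light propagators $G$ and $\mathcal G$. In normal coordinates $y$ centered at $x$,
and in the radial gauge, their Schwinger-DeWitt series are
\begin{equation}
\begin{Bmatrix}G\\ \mathcal G\end{Bmatrix}(x,y)\sim\Delta^{1/2}\int_0^\infty
\frac{ds\;e^{-y^2/4s}}{(4\pi s)^{d/2}}\sum_{n\ge0}s^n
\begin{Bmatrix}e^{-sM^2}a_n(x,y)\\ b_n(x,y)\end{Bmatrix}.
\label{SD}
\end{equation}
Here $\Delta$ is the Van Vleck determinant, and $\sqrt{g(y)}=\Delta^{-1}$. Our $a_n$ is that
of \cite{Nak} divided by $n!$, and $[a_n]$ denotes its value at $y=0$.

At coincident points \eqref{SD} gives
\begin{equation}
(4\pi)^2G(x,x)=\sum_{n\ge0}g_nM^{2-2n}[a_n],\qquad g_n=N\,\Gamma(n-1+\epsilon).
\end{equation}
Let $\bar g_n(\epsilon)$ be $g_n$ with its pole removed, so that $\bar g_0=g_0+1/\epsilon$,
$\bar g_1=g_1-1/\epsilon$ and $\bar g_n=g_n$ for $n\ge2$. At $\epsilon=0$ these are $L-1$, $-L$
and $(n-2)!$, respectively. The renormalized tadpole and, up to a constant, the one-loop
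Lagrangian are
\begin{equation}
\hat G=\sum_{n\ge0}\bar g_n(0)M^{2-2n}[a_n],\qquad
\mathcal L^{(1)}=\frac1{2(4\pi)^2}\sum_{n\ge0}\bar g_n(0)M^{2-2n}[a_{n+1}].
\label{oneloop}
\end{equation}

Three two-loop graphs contain heavy lines. With $\int_x=\int d^dx\sqrt g$, they contribute
\begin{align}
\Gamma_E^{(2)}={}&\frac{\lambda_X}8\int_xG(x,x)^2
+\frac\kappa4\int_xG(x,x)\,\mathcal G_{aa}(x,x)\nonumber\\
&-\frac{\kappa^2}4\int_x\int_yG(x,y)^2\,\varphi(x)\mathcal G(x,y)\varphi(y).
\label{graphs}
\end{align}
The first two factorize, and the counterterms renormalize each factor separately. The first
therefore adds $-\lambda_X\hat G^2/[8(4\pi)^4]$ to the Lagrangian.

On the cEFT side there is, besides the two-loop Lagrangian we are looking for, a light loop
with one insertion of $\mathcal L^{(1)}$. This Lagrangian depends on matter only through $h$,
whose fluctuation is $\varphi\cdot\eta+\eta^2/2$. Since
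$\delta\!\int[a_{n+1}]/\delta u=-[a_n]$, the term $\eta^2/2$ reproduces the renormalized second
graph of \eqref{graphs}, which thus drops out of the matching. The term quadratic in
$\varphi\cdot\eta$ must be compared with the third graph, the sunset.

\subsection{The heavy-light sunset}

We use the large mass expansion \cite{Smirnov}. It states that a dimensionally regularized
Euclidean graph at generic external momenta is asymptotic to a sum over those subgraphs that
contain all heavy lines and are one-particle irreducible with respect to the light ones. Each
such subgraph is Taylor expanded in its external momenta and light masses. The theorem applies
to every term in the expansion of \eqref{graphs} in powers of $g_{\mu\nu}-\delta_{\mu\nu}$ and
of the matter backgrounds, and these terms determine all local covariant operators. The sunset
has two such subgraphs. The whole graph gives the hard part and the heavy loop gives the soft
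part. Below we leave out their common factor $-\kappa^2/[4(4\pi)^4]$.

In the hard part everything is expanded in the mass dimension of the background, so all three
propagators are replaced by the series \eqref{SD}. Let $s_1,s_2$ be the heavy proper times and
$s_3$ the light one, and put $\mathcal U=s_1s_2+s_2s_3+s_3s_1$ and $\tau=s_1s_2s_3/\mathcal U$.
The integral over $y$ is Gaussian,
\begin{equation}
\int d^dy\prod_{c=1}^3\frac{e^{-y^2/4s_c}}{(4\pi s_c)^{d/2}}\,F(y)
=\frac{\mathcal U^{-d/2}}{(4\pi)^d}\;e^{\tau\partial_y^2}F\Big|_{y=0}.
\end{equation}
The measure cancels two of the three factors $\Delta^{1/2}$. Hence the hard part is
$N^2\int_x\sum M^{2-2n}I_{ijkl}T_{ijkl}$, where $n=i+j+k+l$ and
\begin{align}
T_{ijkl}&=\frac1{l!}\,(\partial_y^2)^l
\left[\Delta^{1/2}\,a_i\,a_j\;\varphi(x)\,b_k\,\varphi(y)\right]_{y=0},\label{T}\\
I_{ijkl}&=\int_0^\infty ds_1\,ds_2\,ds_3\;s_1^is_2^js_3^k\,\tau^l\,\mathcal U^{-d/2}e^{-s_1-s_2}.
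\end{align}
The operator $T_{ijkl}$ is local and covariant, has mass dimension $2n+2$, and does not depend
explicitly on $d$. To find $I_{ijkl}$ we substitute $s_1=sz$, $s_2=s(1-z)$ and $s_3=sz(1-z)r$.
The Jacobian is $s^2z(1-z)$, while $\mathcal U=s^2z(1-z)(1+r)$ and $\tau=s_3/(1+r)$. The
integrals over $s$, $z$ and $r$ separate and give
\begin{equation}
I_{ijkl}=\Gamma(n-1+2\epsilon)\;B(n-i+\epsilon,\,n-j+\epsilon)\;B(k+l+1,\,1-k-\epsilon),
\label{I}
\end{equation}
with $B$ the Euler beta function. Such a factorization is familiar from flat spacetime vacuum
integrals with masses $(M,M,0)$ \cite{DT}.

In the soft part $\mathcal G$ is kept exact, and $G(x,y)^2=-\delta G(x,x)/\delta u(y)$ is
replaced by its local expansion. Together with the counterterm of the heavy loop this gives
$\sum_{n\ge1}\bar g_n(\epsilon)M^{2-2n}Y_n$, where
\begin{equation}
Y_n=(4\pi)^2\int_x\int_y\frac{\delta^2\!\int[a_{n+1}]}{\delta u(x)\,\delta u(y)}\;
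\varphi(x)\mathcal G(x,y)\varphi(y)=\frac1\epsilon\int_xZ_n+Y_n^{\rm ren}+O(\epsilon).
\label{Y}
\end{equation}
The residue $Z_n$ is local and independent of $\epsilon$ and $M$. The renormalized loop of the
cEFT is $\sum\bar g_n(0)M^{2-2n}Y_n^{\rm ren}$. Subtracting it leaves the terms
$\bar g_n(\epsilon)Z_n/\epsilon$, in which the $O(\epsilon)$ part of $\bar g_n$ must be kept.

The last subdivergences are those of the two loops formed by one heavy and one light line.
Each is logarithmic, with $(4\pi)^2G\,\mathcal G_{ab}\to\delta_{ab}\delta(x,y)/\epsilon$, and
its counterterm multiplies the remaining heavy tadpole. The sunset therefore contributes to the
matching at order $M^{2-2n}$ the quantity
\begin{equation}
\Sigma_n={\rm f.p.}\Big\{N^2\!\!\sum_{i+j+k+l=n}\!\!I_{ijkl}T_{ijkl}
-\frac{2g_n}\epsilon\,\varphi^2[a_n]+\frac{\bar g_n}\epsilon\,Z_n\Big\}
\equiv\sum_{i+j+k+l=n}f_{ijkl}\,T_{ijkl}.
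\label{Sigma}
\end{equation}
Here f.p. is the finite part at $\epsilon=0$, $Z_0=0$ and $\varphi^2[a_n]=T_{n000}=T_{0n00}$.
It remains to find the weights $f_{ijkl}=f_{jikl}$.

Consider first $n\ge2$. Then \eqref{I} has at most a simple pole, whose residue we call
$\rho_{ijkl}$. The first beta function is singular only for $i=n$ or $j=n$. The residue is then
$(n-2)!$, and the second term of \eqref{Sigma} cancels it. The second beta function is singular
for $k\ge1$. Overall counterterms of the UV theory are polynomial in $M$, so the expression in
braces must be finite by itself. This fixes
\begin{equation}
(n-2)!\,Z_n\simeq-\sum_{k\ge1}\rho_{ijkl}T_{ijkl}.
\label{Zn}
\end{equation}
Both kinds of pole are thus subtracted in the same way,
\begin{equation}
f_{ijkl}=\lim_{\epsilon\to0}\left[N^2I_{ijkl}
-\frac{\rho_{ijkl}}\epsilon\,\frac{N\,\Gamma(n-1+\epsilon)}{(n-2)!}\right].
\label{limit}
\end{equation}
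Let $\sigma_p=1+\frac12+\dots+\frac1p$ and $\sigma_0=0$. For integers $p,k\ge1$ we have, up to
relative order $\epsilon^2$,
\begin{equation*}
\Gamma(p+\epsilon)=(p-1)!\,[1+\epsilon(\sigma_{p-1}-\gamma_E)],\qquad
\Gamma(1-k-\epsilon)=\frac{(-1)^k}{(k-1)!\,\epsilon}\,[1-\epsilon(\sigma_{k-1}-\gamma_E)].
\end{equation*}
The constant $\gamma_E$ cancels in \eqref{limit}, and we obtain
\begin{align}
f_{n000}&=(n-2)!\left(\frac{n-2}{n-1}-L\right),\label{f1}\\
f_{ij0l}&=\frac{(n-2)!}{l+1}\,B(n-i,n-j)\qquad(i,j<n),\\
f_{ijkl}&=(-1)^k\binom{k+l}{l+1}(n-2)!\,B(n-i,n-j)\,
\big(\sigma_{n-2}+\sigma_{n-i-1}+\sigma_{n-j-1}\nonumber\\
&\qquad\qquad-2\sigma_{2n-i-j-1}+\sigma_{l+1}-\sigma_{k-1}-L\big)\qquad(k\ge1).\label{f3}
\end{align}

For $n\le1$ we use \eqref{Sigma} directly. The pole of $(4\pi)^2\mathcal G(x,x)$ is
$[b_1]/\epsilon$, so $Z_1=T_{0010}$. With $A=N\Gamma(1+\epsilon)=1-\epsilon L+O(\epsilon^2)$ we
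find
\begin{align}
f_{0000}&={\rm f.p.}\;\frac1{\epsilon^2(1-\epsilon)}\left[2A-\frac{A^2}{1-2\epsilon}\right]
=-L^2+4L-5,\nonumber\\
f_{1000}&={\rm f.p.}\;\frac1{\epsilon^2}\left[\frac{A^2}{2(1-\epsilon)}-A\right]
=\tfrac12(L-1)^2,\nonumber\\
f_{0010}&={\rm f.p.}\;\frac1{\epsilon^2}\left[A-1-\frac{A^2}{2(1-\epsilon)(1+2\epsilon)}\right]
=-\tfrac12(L^2+2L+3),\nonumber\\
f_{0001}&={\rm f.p.}\;\frac{A^2}{2\epsilon(1-\epsilon)(2-\epsilon)(1+2\epsilon)}
=-\tfrac12L-\tfrac18 .\label{f4}
\end{align}
The $O(\epsilon^2)$ term of $A$ cancels in each line. The discarded poles do not depend on $L$,
as required of overall counterterms.

Collecting the graphs, we arrive at our main result. To all orders in $1/M$, the bosonic
two-loop Lagrangian of the cEFT is
\begin{equation}
\boxed{\;\mathcal L^{(2)}=\frac1{(4\pi)^4}\Bigg\{\frac{\kappa^2}4\sum_{i,j,k,l\ge0}
\frac{f_{ijkl}\,T_{ijkl}}{M^{2(i+j+k+l-1)}}-\frac{\lambda_X}8\,\hat G^2\Bigg\}\;}
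\label{master}
\end{equation}
with $\hat G$ given by \eqref{oneloop}, the operators by \eqref{T} and the weights by
\eqref{f1}--\eqref{f4}. Apart from the loop factor, only rational numbers and powers of $L$ occur
in it. Like \eqref{oneloop}, it is an asymptotic series. It applies when the curvatures, $u$,
$V$, the field strengths and their derivatives are small on the scale $M$.

\section{Two-loop effective field theory for the Higgs sector -- explicit results}
\label{sec:results}

We now turn \eqref{master} into lists of operators, leaving out the terms that do not depend
on $H$.

\subsection{Bosonic operators of dimension six}

For $n=2$ the weights are
\begin{gather}
f_{2000}=-L,\qquad f_{1100}=1,\qquad f_{1001}=\tfrac14,\qquad f_{0002}=\tfrac1{18},\nonumber\\
f_{1010}=\tfrac12+\tfrac L2,\qquad f_{0020}=-\tfrac59-\tfrac L3,\qquad
f_{0011}=\tfrac1{36}+\tfrac L6 .
\end{gather}
Let $W_{\mu\nu}=[D_\mu,D_\nu]$, $W^2=W_{\mu\nu}W^{\mu\nu}$, $J_\mu=D^\nu W_{\nu\mu}$ and
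$\chi=(D^2+R/6)\varphi$. The operators, derived in appendix \ref{app}, are
\begin{align}
T_{2000}&=h\left(u^2-\tfrac13\Box u+2E\right),\qquad T_{1100}=2hu^2,\qquad
T_{1010}=u\,\varphi V\varphi,\nonumber\\
T_{1001}&\simeq-u\,\varphi\cdot\chi+h\left(\tfrac13\Box u+4E\right),\nonumber\\
T_{0020}&=\varphi\left[\tfrac12V^2-\tfrac16(D^2V)+\tfrac1{12}W^2\right]\varphi+2hE,\nonumber\\
T_{0011}&\simeq-\varphi V\chi+\tfrac16\varphi\left[(D^2V)+W^2\right]\varphi
+\tfrac13\varphi J^\mu D_\mu\varphi+4hE,\nonumber\\
T_{0002}&\simeq\tfrac12\chi^2-\tfrac23R^{\mu\nu}D_\mu\varphi\cdot D_\nu\varphi
-\tfrac14\varphi W^2\varphi-\tfrac13\varphi J^\mu D_\mu\varphi
+h\left(6E+\tfrac19R_{\mu\nu}R^{\mu\nu}\right).
\label{T2}
\end{align}
To insert \eqref{V} we define
\begin{equation}
v=m^2+\zeta_HR+6\lambda h,\qquad j^A_\mu=\varphi\cdot t^AD_\mu\varphi,\qquad
\Theta=\varphi\cdot D^2\varphi=H^\dagger D^2H+{\rm h.c.}
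\end{equation}
Since $\varphi\cdot t^A\varphi=0$, the vector $V\varphi$ has the scalar component $v\varphi$ and
the gauge component $-2j^A_\mu$. It follows that $\varphi V\varphi=2hv$,
$\varphi V\chi=v\,\varphi\cdot\chi$ and $\varphi V^2\varphi=2hv^2+4j^2$. Differentiating
$V_{ab}$ gives
\begin{align}
\varphi(D^2V)\varphi&=2h\,\Box(\zeta_HR+2\lambda h)+8\lambda h\Theta+4\lambda(\nabla h)^2+2j^2
\nonumber\\
&\simeq2\zeta_Hh\,\Box R+8\lambda h\Theta+2j^2 .
\end{align}
Terms with $i\ne j$ appear twice in \eqref{Sigma}, and the sum is
\begin{align}
\Sigma_2\simeq{}&2(1-L)hu^2+2(1+L)huv-\left(\tfrac59+\tfrac L3\right)hv^2
+\left(\tfrac16+\tfrac{2L}3\right)h\,\Box u\nonumber\\
&+\left(\tfrac7{36}+\tfrac L6\right)h\left(\zeta_H\Box R+4\lambda\Theta\right)
-\left[\tfrac12u+\left(\tfrac1{36}+\tfrac L6\right)v\right]\left(\Theta+\tfrac13Rh\right)
+\tfrac1{36}\chi^2\nonumber\\
&-\tfrac1{27}R^{\mu\nu}D_\mu\varphi\cdot D_\nu\varphi+\left(\tfrac43-4L\right)hE
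+\tfrac1{162}hR_{\mu\nu}R^{\mu\nu}\nonumber\\
&-\tfrac1{18}\varphi W^2\varphi-\left(\tfrac1{108}-\tfrac L{18}\right)\varphi J^\mu D_\mu\varphi
-\left(\tfrac{11}{12}+\tfrac L2\right)j^2 .
\label{Sigma2}
\end{align}
The full Lagrangian at order $M^{-2}$ is
\begin{equation}
\mathcal L_6=\frac{[a_3]}{2(4\pi)^2M^2}
+\frac{\kappa^2\left(\Sigma_2+\Sigma_\psi\right)
+\lambda_X\big((1-L)[a_3]-Lu[a_2]\big)}{4(4\pi)^4M^2},
\label{L6}
\end{equation}
where $[a_2]=\frac12u^2-\frac16\Box u+E$ and $[a_3]\simeq-\frac16u^3+\frac1{12}u\Box u-uE$. The
fermionic term $\Sigma_\psi$ is computed in the next subsection.

The coefficients at $\mu=M$ are listed in table \ref{tab}. Its first three one-loop entries agree
with \cite{Nak}. The one-loop entries linear in $h$ differ from the values printed there. For
instance, the coefficient of $\mathcal Kh$ is given in \cite{Nak} with the denominator $270$,
although the $a_3$ of that paper also yields $360$.

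\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$O$&$c^{(1)}$&$c^{(2)}$\\\hline
$h^3$&$-\frac1{12}\kappa^3$&$\frac12\kappa^2+3\kappa\lambda-5\lambda^2$\\
$h\Box h$&$\frac1{24}\kappa^2$&$\frac1{24}\kappa$\\
$Rh^2$&$-\frac14\kappa^2\zeta_X$&
$\kappa\left(\zeta_X+\frac12\zeta_H-\frac1{24}\right)
+\lambda\left(3\zeta_X-\frac53\zeta_H-\frac1{72}\right)$\\
$R^2h$&$-\frac14\kappa\zeta_X^2$&
$\frac12\zeta_X^2+\frac12\zeta_X\zeta_H-\frac5{36}\zeta_H^2-\frac1{24}\zeta_X
-\frac1{432}\zeta_H+\frac1{2592}$\\
$h\Box R$&$\kappa\left(\frac1{12}\zeta_X-\frac1{360}\right)$&
$\frac1{24}\zeta_X+\frac7{144}\zeta_H+\frac1{540}$\\
$R_{\mu\nu}R^{\mu\nu}h$&$\frac1{360}\kappa$&$-\frac1{3240}$\\
$\mathcal Kh$&$-\frac1{360}\kappa$&$\frac1{540}$\\
$R^{\mu\nu}D_\mu H^\dagger D_\nu H$&$0$&$-\frac1{54}$\\
$R\Theta$&$0$&$-\frac18\zeta_X-\frac1{144}\zeta_H+\frac1{432}$\\
$h\Theta$&$0$&$\frac{11}{72}\lambda-\frac18\kappa$\\
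$|D^2H|^2$&$0$&$\frac1{72}$\\
$\varphi W^2\varphi,\ \ \varphi J^\mu D_\mu\varphi,\ \ j^2$&$0$&
$-\frac1{72},\ \ -\frac1{432},\ \ -\frac{11}{48}$\\
$O_1,\ \ O_2,\ \ O_3$&$0$&$-\frac1{288},\ \ \frac{13}{288},\ \ -\frac5{36}$
\end{tabular}
\caption{Operators of dimension six at $\mu=M$, before any use of the equations of motion.
Each enters $M^2\mathcal L_6$ with the coefficient
$c^{(1)}/(4\pi)^2+\left(\kappa^2c^{(2)}+\frac12\lambda_Xc^{(1)}\right)/(4\pi)^4$. The terms of
\eqref{Sigma2} containing $m^2$ shift renormalizable couplings and are not shown.}
\label{tab}
\end{table}

\subsection{Operators with fermions}
\label{sec:fermions}

In a fermion background the graphs are still those of \eqref{graphs}, but $\mathcal G$ now
contains a fermion exchanged between two Yukawa vertices. The product $\varphi^2\bar\psi\psi$
has dimension five, which leaves room for one derivative or one more Higgs field. Curvatures,
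field strengths and the mixing $V_{a,A\mu}$ cannot appear at dimension six, so a flat spacetime
calculation is sufficient.

Let $p$ be the momentum of the heavy pair. Let $q_1,q_2$ be the incoming momenta of $\varphi$
and $\psi$ at one end of the light line, $q_1',q_2'$ the outgoing ones at the other end, and
$q=q_1+q_2=q_1'+q_2'$. With an anticommuting $\gamma_5$, the correction to
$\varphi\mathcal G\varphi$ is
\begin{equation}
2\,\bar\psi\mathcal Y\,\frac{-i\gamma\cdot(p+q)+\mathcal Y^\dagger}
{(p+q_1')^2(p+q)^2(p+q_1)^2}\,\mathcal Y\psi\;\to\;
\frac2{p^6}\left[\left(\frac3d-\frac12\right)O_1+\left(\frac1d-\frac12\right)O_2+O_3\right].
\end{equation}
The factor $2$ counts the orientations of the fermion line. We expanded to first order in the
external momenta, averaged over the direction of $p$ and defined
\begin{gather}
O_1=\bar\psi\left[\mathcal Y\gamma^\mu(D_\mu\mathcal Y)
-(D_\mu\mathcal Y)\gamma^\mu\mathcal Y\right]\psi,\qquad
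O_3=\bar\psi\,\mathcal Y\mathcal Y^\dagger\mathcal Y\psi,\nonumber\\
O_2=\bar\psi\,\mathcal Y\gamma^\mu\mathcal YD_\mu\psi
-(D_\mu\bar\psi)\,\mathcal Y\gamma^\mu\mathcal Y\psi .
\end{gather}
Since $2/p^6=\int ds_3\,s_3^2e^{-s_3p^2}$, the loop integral is $I_{0020}$, with residue
$\frac13$. Using $1/d=\frac14+\frac\epsilon8+O(\epsilon^2)$ and subtracting the pole as in
\eqref{limit}, we obtain
\begin{equation}
\Sigma_\psi=-\left(\tfrac1{72}+\tfrac L{12}\right)O_1
+\left(\tfrac{13}{72}+\tfrac L{12}\right)O_2-\left(\tfrac59+\tfrac L3\right)O_3 .
\end{equation}
This completes the matching at dimension six.

\subsection{The potential at dimension eight}

The curvature squared correction to the quartic coupling and the curvature correction to
$|H|^6$ studied in \cite{Nak} are of order $M^{-4}$. To find them at two loops we take a constant
$\varphi$, set the gauge background to zero and keep at most four derivatives of the metric.
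Then $\varphi$ is an eigenvector of $V$ with the eigenvalue $v$. The constant parts of $u$ and
$v$ only shift the masses, so they exponentiate. The rest is read from the operators with
$n\le2$, given in \eqref{T1} and \eqref{T2}:
\begin{align}
\sum s_1^is_2^js_3^k\tau^l\,T_{ijkl}\simeq{}&2h\,e^{-(s_1+s_2)u-s_3v+\tau R/6}\nonumber\\
&\times\Big\{1+\Big[\sum_c(s_c^2+2\tau s_c)+3\tau^2\Big]E
+\frac{\tau^2}{18}R_{\mu\nu}R^{\mu\nu}\Big\}.
\label{gen}
\end{align}
Here $\tau$ is treated as an independent variable. We get $\Sigma_3$ by replacing each cubic
monomial $s_1^is_2^js_3^k\tau^l$ with $f_{ijkl}$. The weights needed are
\begin{gather}
f_{3000}=\tfrac12-L,\quad f_{2100}=\tfrac12,\quad f_{2001}=\tfrac16,\quad
f_{1101}=\tfrac1{12},\quad f_{1002}=\tfrac1{36},\nonumber\\
f_{2010}=\tfrac1{18}+\tfrac L3,\quad f_{1110}=-\tfrac1{18}+\tfrac L6,\quad
f_{1020}=-\tfrac19-\tfrac L6,\quad f_{1011}=-\tfrac5{72}+\tfrac L{12},\nonumber\\
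f_{0030}=\tfrac8{75}+\tfrac L{10},\quad f_{0021}=-\tfrac1{150}-\tfrac L{10},\quad
f_{0012}=-\tfrac{19}{450}+\tfrac L{30},
\end{gather}
and they give
\begin{align}
\frac{\Sigma_3}{2h}\simeq{}&-\left(\tfrac23-\tfrac L3\right)u^3-\tfrac L2u^2v
+\left(\tfrac19+\tfrac L6\right)uv^2-\left(\tfrac4{225}+\tfrac L{60}\right)v^3\nonumber\\
&+R\left[\tfrac1{24}u^2-\left(\tfrac5{216}-\tfrac L{36}\right)uv
-\left(\tfrac1{1800}+\tfrac L{120}\right)v^2\right]\nonumber\\
&-\left(\tfrac1{72}R^2+\tfrac1{18}R_{\mu\nu}R^{\mu\nu}\right)
\left[\tfrac1{18}u-\left(\tfrac{19}{450}-\tfrac L{30}\right)v\right]\nonumber\\
&-E\left[\left(\tfrac83-2L\right)u-\left(\tfrac15-L\right)v\right].
\end{align}
To the same accuracy $\sum s^n[a_n]\simeq e^{-su}(1+s^2E)$, which determines $\hat G^2$. The
Lagrangian at order $M^{-4}$ is
\begin{equation}
\mathcal L_8=\frac{u^4+12u^2E}{48(4\pi)^2M^4}+\frac1{(4\pi)^4M^4}
\left\{\frac{\kappa^2}4\Sigma_3+\frac{\lambda_X}8\left[u^2E-\frac{1-2L}{12}u^4\right]\right\},
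\label{L8}
\end{equation}
where terms of third and higher order in curvature are to be dropped.

\subsection{Checks}

\paragraph{Cancellation of the poles.}
We inferred $Z_n$ from finiteness, but $Z_2$ is easy to compute within the cEFT. The kernel in
\eqref{Y} is $(\frac16\Box-u)\delta(x,y)$. At $y=0$ the residues of $(4\pi)^2\mathcal G$ and of
its first derivative are $b_1$ and $\partial_\mu b_1$, while the field equation gives
$D_y^2\mathcal G=\mathcal G\,(V+R/6)$. With \eqref{b} we find, on any background,
\begin{equation}
Z_2\simeq u\,\varphi V\varphi-\tfrac16\varphi V^2\varphi-\tfrac16\varphi V\chi
+\tfrac1{12}\varphi(D^2V)\varphi+\tfrac1{18}\varphi J^\mu D_\mu\varphi .
\end{equation}
This equals $T_{1010}-\frac13T_{0020}+\frac16T_{0011}$, in agreement with \eqref{Zn}.

\paragraph{Flat spacetime.}
In the operator conventions of \cite{HMS}, the hypercharge part of $j^2$ is $\frac12g_Y^2O_T$ and
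$\varphi J^\mu D_\mu\varphi=O_W+O_B$. The operator $\varphi W^2\varphi$ contains
$-g_Lg_YQ_{HWB}$, and a term $c\,g_Lg_YQ_{HWB}$ enters the $S$ parameter as a shift of $c_W+c_B$
by $4c$. In units of $\kappa^2/[(4\pi)^4M^2]$, table \ref{tab} then gives
\begin{equation}
c_T=-\tfrac{11}{96}\,g_Y^2,\qquad c_W+c_B=-\tfrac2{432}+\tfrac4{72}=\tfrac{11}{216}.
\end{equation}
These are the values found from Feynman diagrams in eq.~(5.13) of \cite{HMS}.

The weights $f_{00k0}$ can be compared with the renormalized vacuum sunset \cite{FJJ,DT}. For
the squared masses $(1,1,v)$ and $\mu=1$ it equals
\begin{align}
&-5-\tfrac52v+2v\ln v+2\sqrt{v(4-v)}\;{\rm Cl}_2\!\left(2\arcsin\tfrac{\sqrt v}2\right)\nonumber\\
&\qquad=-5+\tfrac32v-\tfrac5{18}v^2-\tfrac4{225}v^3
+\left(\tfrac16v+\tfrac1{60}v^2\right)v(\ln v-1)+\dots,
\end{align}
where ${\rm Cl}_2$ is the Clausen function. The last term is the loop of the effective theory.
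The polynomial before it is $\sum_kf_{00k0}(-v)^k/k!$ at $L=0$, through $k=3$.

\paragraph{The four-sphere.}
The finite curvature terms need a test of their own. Take the unit four-sphere with $u=V=0$ and
no gauge background, and let $z=\sin^2(\theta/2)$, where $\theta$ is the geodesic distance. The
volume element is $(4\pi)^2z(1-z)dz$ and the propagators are
\begin{equation}
(4\pi)^2\mathcal G=\frac1z,\qquad(4\pi)^2G=\frac{p(z)}{z(1-z)},\qquad
p''=\frac{M^2p}{z(1-z)},
\end{equation}
with $p(0)=1$ and $p(1)=0$. The hypergeometric solution behaves near $z=0$ as
\begin{align}
p&=1+z\left[M^2\left(\ln(\mu^2z)+2\gamma_E\right)+\hat G-\tfrac13\right]+O(z^2\ln z),\nonumber\\
\hat G&=M^2\left[\psi_0(\tfrac32+\nu)+\psi_0(\tfrac32-\nu)-\ln\mu^2-1\right]-\tfrac23
=M^2(L-1)-\frac1{15M^2}+\dots,
\end{align}
where $\psi_0$ is the digamma function and $\nu^2=\frac14-M^2$. This $\hat G$ is the exact
tadpole whose expansion is \eqref{oneloop}. Its value at $M=0$ gives the light tadpole,
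$-\frac23$.

For a constant $\varphi$ the integrand of the sunset is a total derivative,
\begin{equation}
\frac{p^2}{z^2(1-z)}=\frac d{dz}\left[\frac{(1-z)p'^2+pp'}{M^2}-\frac{p^2}z\right].
\end{equation}
We integrate it with a cutoff at small $z$. Passing to $\overline{\rm MS}$ adds a polynomial in
$M^2$ and a multiple of $\hat G$, and that multiple is fixed by the flat limit $M^2f_{0000}$. Up
to a polynomial the sunset is therefore
\begin{equation}
2\hat G-\frac1{M^2}\left(\hat G^2+\tfrac13\hat G-\tfrac29\right),
\end{equation}
in which the coefficient of $M^{-2}$ is $\frac2{15}L-\frac2{45}$. On the cEFT side we have
$R=12$, $R_{\mu\nu}R^{\mu\nu}=36$ and $E=-\frac1{15}$, so \eqref{Sigma2} gives
$\Sigma_2/\varphi^2=\frac2{15}L+\frac8{45}$. The loop $Y_2^{\rm ren}$ adds
$\frac16\cdot2\cdot(-\frac23)=-\frac29$. The two sides agree.

Next let $\varphi$ be a first spherical harmonic, $\Box\varphi=-4\varphi$. The integrand acquires
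the factor $\cos\theta=1-2z$. This adds $2\,\partial\hat G/\partial M^2$ to the exact result,
which has no term of order $M^{-2}$. In the cEFT $\chi^2=4\varphi^2$ as before, while
$Y_2^{\rm ren}$ changes by $\frac16(-4)(-\frac23)\varphi^2=\frac49\varphi^2$. This is cancelled by
$-\frac1{27}R^{\mu\nu}D_\mu\varphi\cdot D_\nu\varphi\simeq-\frac49\varphi^2$, which confirms the
coefficient of the derivative coupling separately.

\subsection{Gravity induced effects}

We begin with the derivative coupling. Because $2|DH|^2=\Box h-\Theta$, trading $R^{\mu\nu}$ for
the Einstein tensor $G^{\mu\nu}$ in table \ref{tab} affects only the coefficients of $h\Box R$ and
$R\Theta$. The cEFT thus contains
\begin{equation}
\mathcal L\supset-\frac{\kappa^2}{54(4\pi)^4M^2}\;G^{\mu\nu}D_\mu H^\dagger D_\nu H .
\label{GDH}
\end{equation}
At this order the coefficient does not depend on $\mu$, $\xi_X$ or $\xi_H$. A redefinition of the
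matter fields cannot remove it, since their equations of motion do not contain the traceless
Ricci tensor. Its presence in a low energy theory therefore does not exclude a purely scalar
heavy sector. Its sign, for either sign of $\kappa$, is opposite to the one used in the Higgs
inflation model of \cite{GK}.

In de Sitter spacetime the leading gravitational correction to the quartic coupling is the term
$c_R\,Rh^2$. We eliminate $R\Theta$, $h\Theta$ and $|D^2H|^2$ by the equation of motion
$D^2H=(m^2+\xi_HR+2\lambda h)H+\text{fermion terms}$. At $\mu=M$ this gives
\begin{align}
c_R={}&-\frac{\kappa^2\zeta_X}{4(4\pi)^2M^2}\nonumber\\
&+\frac{\kappa^2}{(4\pi)^4M^2}\left[\kappa\left(\zeta_X+\tfrac14\zeta_H-\tfrac1{12}\right)
+\lambda\left(\tfrac52\zeta_X-\tfrac43\zeta_H+\tfrac1{18}\right)-\tfrac18\lambda_X\zeta_X\right].
\end{align}
The non-minimal coupling of the Higgs field first appears at two loops. Its term exceeds the
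one-loop one when $|\zeta_H(\kappa-\frac{16}3\lambda)|>(4\pi)^2|\zeta_X|$. For a large $\xi_H$ or
a nearly conformal singlet, the one-loop calculation therefore fixes neither the size nor the
sign of $c_R$. This regime is within the range of the expansion as long as $|\xi_HR|\ll M^2$.

Finally, on a Ricci flat background such as that of a black hole, \eqref{L6} and \eqref{L8} give
the following potential terms, up to relative corrections of order $m^2/M^2$:
\begin{align}
\mathcal L\supset{}&-\frac{\kappa\,\mathcal Kh}{360(4\pi)^2M^2}
\left[1+\frac{\left(2L-\frac23\right)\kappa+\frac12\lambda_X}{(4\pi)^2}\right]\nonumber\\
&+\frac{\kappa^2\,\mathcal Kh^2}{720(4\pi)^2M^4}
\left[1+\frac{\left(4L-\frac{16}3\right)\kappa+\left(\frac{12}5-12L\right)\lambda
+\frac12\lambda_X}{(4\pi)^2}\right].
\end{align}
For $\kappa=1$, $\lambda=0.13$, $\lambda_X=0$ and $\mu=M$ the second bracket is about $0.97$. The
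lowering of the quartic coupling near a black hole found in \cite{Nak} thus survives the two-loop
correction for moderate couplings.

\section{Summary}
\label{sec:summary}

We have carried the heat kernel construction of the cEFT for the $Z_2$-odd singlet from one loop
to two, including the heavy-light graphs. Formula \eqref{master} gives the renormalized bosonic
Lagrangian on an arbitrary metric at every order in $1/M$. We evaluated the Higgs operators of
dimension six completely, together with the fermionic ones, and found the potential at dimension
eight up to second order in curvature. The finite parts agree with independent results in flat
spacetime and with an exact calculation on the sphere.

Two effects have no one-loop counterpart. The heavy scalar couples the Higgs kinetic term to the
Einstein tensor, with the coefficient \eqref{GDH}. In addition, the gravity induced operators
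come to depend on $\xi_H$, and this dependence can dominate the correction to the quartic coupling
in de Sitter spacetime.

The bosonic operators of dimension eight with derivatives of $H$ are determined by
\eqref{master}, but we have not expanded them. Fermionic operators were obtained only at dimension
six. Graviton loops are not included, and a singlet without the $Z_2$ symmetry would also require
sunsets with one and with three heavy lines.

\appendix
\section{Off-diagonal Hadamard-DeWitt coefficients}
\label{app}

The input collected here is standard \cite{DeWitt,Avramidi}. In normal coordinates
\begin{align}
\Delta^{1/2}={}&1+\tfrac1{12}R_{\mu\nu}y^\mu y^\nu
+\tfrac1{24}\nabla_\rho R_{\mu\nu}\,y^\mu y^\nu y^\rho\nonumber\\
&+\left(\tfrac1{80}\nabla_\rho\nabla_\sigma R_{\mu\nu}+\tfrac1{288}R_{\mu\nu}R_{\rho\sigma}
+\tfrac1{360}R^\alpha{}_\mu{}^\beta{}_\nu R_{\alpha\rho\beta\sigma}\right)
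y^\mu y^\nu y^\rho y^\sigma+\dots
\end{align}
With the Bianchi identities this gives, at $y=0$,
\begin{gather}
\partial_\mu\Delta^{1/2}=0,\qquad\partial_\mu\partial_\nu\Delta^{1/2}=\tfrac16R_{\mu\nu},\qquad
\partial_\mu\partial^2\Delta^{1/2}=\tfrac16\nabla_\mu R,\nonumber\\
\partial^4\Delta^{1/2}=6E+\tfrac16\Box R+\tfrac1{36}R^2+\tfrac19R_{\mu\nu}R^{\mu\nu}.
\label{VV}
\end{gather}
In the radial gauge $b_0=1$, and at $y=0$
\begin{gather}
b_1=-V,\qquad\partial_\mu b_1=-\tfrac12D_\mu V+\tfrac16J_\mu,\qquad
\partial^2b_1=-\tfrac13D^2V+\tfrac16W^2+2E,\nonumber\\
b_2=\tfrac12V^2-\tfrac16D^2V+\tfrac1{12}W^2+E .
\label{b}
\end{gather}
The $a_n$ follow by setting $V\to u$ and $W_{\mu\nu}\to0$. Partial derivatives of $\varphi(y)$ at
the origin are symmetrized covariant derivatives. In particular $\partial^2\varphi=D^2\varphi$ and
\begin{equation}
\partial^4\varphi=\left(D^2D^2+\tfrac23R^{\mu\nu}D_\mu D_\nu+\tfrac13\nabla^\mu R\,D_\mu
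-\tfrac12W^2-\tfrac23J^\mu D_\mu\right)\varphi .
\end{equation}

The operators \eqref{T} with $l=0$ are products of coincidence limits. For $n\le1$ we have
\begin{equation}
T_{0000}=2h,\qquad T_{1000}=-2hu,\qquad T_{0010}=-\varphi V\varphi,\qquad
T_{0001}=\varphi\cdot\chi .
\label{T1}
\end{equation}
For the remaining operators with $n=2$ the Leibniz rule gives
\begin{align}
T_{0011}&=-\varphi V\chi+\varphi\left[-(D^\mu V)+\tfrac13J^\mu\right]D_\mu\varphi
+\varphi\,(\partial^2b_1)\,\varphi,\\
2T_{0002}&=\varphi\Big[D^2D^2+\tfrac13RD^2+\tfrac43R^{\mu\nu}D_\mu D_\nu+\nabla^\mu R\,D_\mu
-\tfrac12W^2-\tfrac23J^\mu D_\mu+\partial^4\Delta^{1/2}\Big]\varphi .
\end{align}
The symmetry of $V$ and the identity $\nabla^\mu R_{\mu\nu}=\frac12\nabla_\nu R$ imply
\begin{align}
\varphi(D^\mu V)D_\mu\varphi&\simeq-\tfrac12\varphi(D^2V)\varphi,\nonumber\\
\varphi\left(\tfrac43R^{\mu\nu}D_\mu D_\nu+\nabla^\mu R\,D_\mu\right)\varphi
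&\simeq-\tfrac43R^{\mu\nu}D_\mu\varphi\cdot D_\nu\varphi-\tfrac16\varphi^2\,\Box R .
\end{align}
The last term cancels the explicit $\Box R$ in \eqref{VV}. This yields $T_{0011}$ and $T_{0002}$
as given in \eqref{T2}, and $T_{1001}$ is $T_{0011}$ with $V\to u$ and $W_{\mu\nu}\to0$.

\end{document}
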